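\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Nn}[Tm]{Notation}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Lm}{\Lambda}
\newcommand{\Sg}{\Sigma}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Inverses of Toeplitz-block Toeplitz matrices: sharp minimal
information and an $O(N\log N)$ inversion formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We recover the inverse of a Toeplitz-block Toeplitz matrix of order $N=mn$,
without divisions, from boundary data with at most $(2m-1)(2n-1)$ nonzero
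entries. This number is sharp. We also give an exact formula which contains
$O(N\log N)$ numbers and applies the inverse to a vector in $O(N\log N)$
operations. Invertibility is the only assumption. The formula extends to
matrix entries, to any number of levels and to non-rectangular domains.
\end{abstract}

\section{Introduction}\label{Intro}

The rows and columns of a multilevel Toeplitz matrix are labelled by the
points of a finite set $\Lm\subset\BZ^d$, and its entries depend only on the
difference of the labels:
\begin{equation}\label{I1}
T=\{t_{a-b}\}_{a,b\in\Lm},\qquad t_r\in\BC^{p\times p},\qquad N:=|\Lm|.
\end{equation}
For the rectangle $\Lm=[1,n]\times[1,m]$ and $p=1$, these are the
Toeplitz-block Toeplitz (TBT) matrices. For the same rectangle and arbitrary
$p$, we speak of block TBT-matrices.

The inverse of an ordinary Toeplitz matrix is expressed through the solutions
of two linear systems \cite{GoS,SaA73}; see \cite{SaL73,KKM} for the related
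methods of operator identities and of displacement rank. Formulas of this
Gohberg--Semencul type have two virtues. They contain about as many parameters
as $T$ itself, and they give $T^{-1}f$ in $O(N\log N)$ operations.

For TBT-matrices, the first property was obtained by A.~Sakhnovich
\cite[Theorem 2.3]{Sa}. He recovered $T^{-1}$ from a matrix $g_{12}$ with
$4mn$ entries, by inverting a two-variable pencil of order $2m+2n$ and taking
the square root of its determinant. He also proved a converse
\cite[Theorem 3.3]{Sa}. Roitberg and Sakhnovich \cite{RS} treated block
TBT-matrices. Their formulas require, besides the pencil, a matrix function
$\theta$, and they asked when $\theta$ is determined by the pencil
\cite[Open Problem I]{RS}.

The second property has, to our knowledge, not been available. Let $m\le n$.
The block formula of Gohberg and Heinig \cite{GoH} uses one Toeplitz level
only. It takes about $m^2n$ numbers and at least as many operations per
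vector, which is $N^{3/2}$ for $m=n$. The papers \cite{Sa,RS} reduce the data
but give no faster multiplication. Two-level formulas are known for symbols
built from stable polynomials \cite{KW}, and there is an approximate method
for matrices of low Kronecker rank \cite{OOT}. The extension of the
displacement approach to TBT-matrices is singled out in \cite{CGR} as the
principal open question of that theory.

We work with an extension $G$ of the matrix $I-T^{-1}$ to the whole lattice.
For \emph{every} lattice shift $S$, it satisfies the identity
\begin{equation}\label{I2}
GS-SG=G(SP-PS)G,
\end{equation}
where $P$ is the coordinate projection corresponding to $\Lm$. The factor
$SP-PS$ is supported in a boundary layer whose width is the length of the
shift.

In Section \ref{Min} we use the two unit shifts. Theorem \ref{TmMin} recovers
the inverse of any invertible block TBT-matrix from boundary data by a
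recursion without divisions or roots. For $p=1$ it lowers the number $4mn$ of
\cite{Sa} to the sharp value $(2m-1)(2n-1)$. Proposition \ref{PnRS} answers
the question of \cite{RS}: the pencil always determines $\theta$.

In Section \ref{Str} we use shifts on all dyadic scales. This leads to our
main results, Theorems \ref{TmMain} and \ref{TmCost}. They give an exact
formula for the inverse of every invertible TBT-matrix, which contains
$O(N\log 2m)$ numbers and yields $T^{-1}f$ in $O(N\log N)$ operations. Thus,
once these numbers are known, $T^{-1}$ is applied within the same bound as
$T$. For a cube in dimension $d\ge3$ the cost is $O(N^{2-2/d})$, against
$N^{2-1/d}$ for the block formula.

In Section \ref{Gen} we construct such a representation of a TBT inverse, with
accuracy $\ve$, in $O(m^2n\log^5(N\kappa/\ve))$ operations, where $\kappa$
bounds the condition number. The fastest displacement solvers \cite{BJS,KN}
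need $m^{\omega}n$ operations up to logarithmic factors, where $\omega>2$ is
a feasible exponent of matrix multiplication. Unlike our construction, they
are exact and their cost does not depend on $\kappa$. Two auxiliary lemmas are
placed in the Appendix.

Several ideas are borrowed. Data which connect perpendicular sides of the
rectangle were introduced in \cite{Sa}. Identity \eqref{I2} is a version of
the operator identities of \cite{SaL73,KKM}, written for what scattering
theory calls the transition matrix. Our layers are organised like a Whitney
decomposition. The plan of storing $O(N)$ numbers on each dyadic scale was
suggested by the terse representation of generic bivariate Gr\"obner bases due
to van der Hoeven and Larrieu \cite{HL}. The resulting storage bound is the
one which nested dissection \cite{Ge} gives for \emph{sparse} grid matrices.

\begin{Nn}
By $[k,l]$ we denote an interval of integers, by $e_i$ the coordinate vectors
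of $\BZ^d$, and by $\chi$ the indicator of $\Lm$. The $p\times p$ blocks of a
matrix $A$ are written $A(a,b)$, and $A[U,V]=\{A(a,b)\}_{a\in U,\,b\in V}$.
The symbol $\tau$ marks transposition, $\I$ is the imaginary unit,
$\|\cdot\|$ is the spectral norm, and $\log=\log_2$. Operations are exact
arithmetic operations with complex numbers. The constants in $O(\cdot)$ depend
on $d$ only.
\end{Nn}

\section{Recovery of $T^{-1}$ from minimal information}\label{Min}

\paragraph{1.} Let the matrix \eqref{I1} be invertible. It involves $t_r$ only
for $r\in\Lm-\Lm$. By an \emph{extension} we mean any finitely supported
sequence $\{t_r\}_{r\in\BZ^d}$ with these given values. Fix an extension and
introduce matrices indexed by $\BZ^d$:
\begin{equation}\label{M1}
K=\{t_{a-b}\}_{a,b\in\BZ^d}-I,\qquad P=\mathrm{diag}\{\chi(a)I_p\},\qquad
G=K-KRK.
\end{equation}
Here $R[\Lm,\Lm]=T^{-1}$, and the other blocks of $R$ are zero. Each row and
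each column of these matrices is finitely supported, so their products are
defined and associative.

\begin{Pn}\label{PnId}
We have
\begin{equation}\label{M2}
PG=RK,\qquad GP=KR,\qquad T^{-1}=I-G[\Lm,\Lm].
\end{equation}
Moreover, for all $a,b,s\in\BZ^d$,
\begin{equation}\label{M3}
G(a,b+s)-G(a-s,b)=\sum_{c\in\BZ^d}\big(\chi(c)-\chi(c+s)\big)G(a,c+s)G(c,b).
\end{equation}
\end{Pn}

\begin{proof}
The definition of $R$ gives $PKR=RKP=P-R$. Hence $PG=PK-(P-R)K=RK$, and
likewise $GP=KR$. It follows that $PGP=P-R$, which proves \eqref{M2}, and that
\[
G=K(I-PG)=(I-GP)K.
\]
The shift $(Sf)(a)=f(a-s)$ commutes with $K$. Therefore,
\[
GS(I-PG)=(I-GP)SK(I-PG)=(I-GP)SG.
\]
This is \eqref{I2}, and \eqref{M3} is its block with the index $(a,b)$.
\end{proof}

\paragraph{2.} For the rest of this section, let $\Lm=[1,n]\times[1,m]$. Put
\[
\Sg_1=\{0,n\}\times[1,m],\qquad \Sg_2=[1,n]\times\{0,m\},\qquad
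\Sg_i'=\Sg_i+e_i.
\]
The function $\eta_i(c)=\chi(c)-\chi(c+e_i)$ equals $\pm1$ on $\Sg_i$ and
vanishes elsewhere. So, for $s=e_i$, identity \eqref{M3} becomes
\begin{align}\label{M4}
&G(a,b+e_i)=G(a-e_i,b)+W_i(a,b),\\
\label{M5}
&W_i(a,b):=\sum_{c\in\Sg_i}\eta_i(c)\,G(a,c+e_i)\,G(c,b).
\end{align}
Our analogs of the matrices $g_{12}$ and $g_{21}$ of \cite{Sa} are
\begin{equation}\label{M6}
\g_{12}=G[\Sg_1,\Sg_2'],\qquad \g_{21}=G[\Sg_2,\Sg_1'].
\end{equation}
They consist of $2m\times2n$ and $2n\times 2m$ blocks, respectively.

\begin{Tm}\label{TmMin}
Let $T$ be an invertible block TBT-matrix.

{\rm(i)} For any extension, $T^{-1}$ is obtained from $\g_{12}$ and $\g_{21}$
by a fixed recursion, which uses only additions, subtractions and
multiplications.

{\rm(ii)} If $p=1$, then $T^{-1}=\Phi(\g_{12})$, where $\Phi$ is a polynomial
map with integer coefficients depending only on $m$ and $n$. Conversely, if
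$\g$ is any $2m\times2n$ matrix and $\det\Phi(\g)\ne0$, then $\Phi(\g)^{-1}$
is a TBT-matrix.

{\rm(iii)} If $p=1$, the extension may be chosen so that $\g_{12}$ has at most
$(2m-1)(2n-1)$ nonzero entries. No smaller number serves for all $T$.
\end{Tm}

\begin{proof}
Step 1. We recover $G[\Sg,\Lm]$, where $\Sg=\Sg_1\cup\Sg_2\cup\{(0,0)\}$,
taking the lines $\Lm_j=[1,n]\times\{j\}$ one by one. The matrix
$G[\Sg_1,\Lm_1]$ is a part of $\g_{12}$. Suppose that $G[\Sg_1,\Lm_j]$ is
known. Then $\g_{21}$ and \eqref{M5} give $W_1$ on $\Sg_2\times\Lm_j$.

Let $a=(i,0)$ or $a=(i,m)$ with $0\le i\le n$, and let $b=(k,j)\in\Lm_j$. We
sum \eqref{M4} along a diagonal, in a direction which depends on $k-i$. If
$k\le i$, we set $r=k-1$ and obtain
\begin{equation}\label{M7}
G(a,b)=G(a-re_1,b-re_1)+\sum_{l=1}^{r}W_1\big(a-(l-1)e_1,\,b-le_1\big).
\end{equation}
If $k>i$, we set $r=n+1-k$ and obtain
\begin{equation}\label{M8}
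G(a,b)=G(a+re_1,b+re_1)-\sum_{l=1}^{r}W_1\big(a+le_1,\,b+(l-1)e_1\big).
\end{equation}
In both formulas, the first term on the right is a block of $\g_{21}$, and the
arguments of $W_1$ lie in $\Sg_2\times\Lm_j$. Thus $G[\Sg,\Lm_j]$ is known.

Now $\g_{12}$ and \eqref{M5} give $W_2$ on $\Sg_1\times\Lm_j$. Since
$\Sg_1-e_2\subset\Sg$, formula \eqref{M4} for the shift $e_2$ yields
$G[\Sg_1,\Lm_{j+1}]$. This completes the induction.

Step 2. Put $v=(n+1,m+1)$ and $A^\sharp(a,b)=A(v-b,v-a)^\tau$. Then
$(AB)^\sharp=B^\sharp A^\sharp$ and $P^\sharp=P$, while $K^\sharp$ is obtained
from $K$ by replacing each $t_r$ with $t_r^\tau$. Hence
$\{t_{a-b}^\tau\}_{a,b\in\Lm}$ is invertible, and $G^\sharp$ is the matrix
which \eqref{M1} assigns to it. As $v-\Sg_i=\Sg_i'$, the data \eqref{M6} for
$G^\sharp$ are rearrangements of $\g_{21}$ and $\g_{12}$. By Step 1 we find
$G^\sharp[\Sg_1,\Lm]$, that is, $G[\Lm,\Sg_1']$.

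Consequently, $W_1$ is known on $\Lm\times\Lm$. The columns $G[\Lm,\{b\}]$
with $b\in\Lm$, $b_1=1$ are known too, because such $b$ belong to $\Sg_1'$.
Since $\Lm-e_1\subset\Lm\cup\Sg_1$, formula \eqref{M4} for the shift $e_1$
gives the other columns of $G[\Lm,\Lm]$ by induction on $b_1$. In view of
\eqref{M2}, statement (i) is proved.

Step 3. From now on $p=1$. Then $G^\sharp=G$, so $\g_{21}$ is a rearrangement
of $\g_{12}$, and Steps 1 and 2 define $\Phi$. By \eqref{M1},
\begin{equation}\label{M9}
\g_{12}=K[\Sg_1,\Sg_2']-K[\Sg_1,\Lm]\,T^{-1}K[\Lm,\Sg_2'].
\end{equation}
This expression involves only the $4mn$ values $t_r$ with
$r\in\Delta:=[-n,n-1]\times[-m,m-1]$. These are the entries of $T$ and the
$2m+2n-1$ free values
\begin{equation}\label{M10}
t_{(-n,j)}\quad(|j|<m),\qquad t_{(i,-m)}\quad(|i|<n),\qquad t_{(-n,-m)}.
\end{equation}

We claim that the map $\{t_r\}_{r\in\Delta}\mapsto\g_{12}$ is injective on the
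set where $\det T\ne0$. Indeed, $\g_{12}$ determines $T$ and $G[\Sg,\Lm]$. By
\eqref{M2}, it determines $K[\Sg,\Lm]=G[\Sg,\Lm]\,T$, and all the values
\eqref{M10} are entries of $K[\Sg,\Lm]$.

By invariance of domain, the image of this map is a nonempty open subset of
$\BC^{4mn}$. For $\g$ in the image, the adjugate of $\Phi(\g)$ is a
TBT-matrix. This property is a system of polynomial equations in $\g$, so it
holds for all $\g$. Statement (ii) follows.

Step 4. We fix $T$ and vary the values \eqref{M10}. Note that if the linear
part of an affine map has rank $r$, then some $r$ nonconstant coordinates of
the map vanish at a common point.

Put $U=\{0\}\times[1,m]$ and $V=[1,n]\times\{1\}$, and let
\[
\Xi=K[U,U+ne_1],\qquad \Psi=K[V,V+me_2],\qquad R_0=R[U+ne_1,V].
\]
The Toeplitz matrices $\Xi$ and $\Psi$ are formed by the first and the second
group in \eqref{M10}. They are the only variable parts of $K[\Sg_1,\Lm]$ and
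$K[\Lm,\Sg_2']$, respectively. Hence the only term of \eqref{M9} which is not
affine in the free values is $\Xi R_0\Psi$. Besides, by \eqref{M2}, the
submatrix $G[U,V]=(KR)[U,V]$ of $\g_{12}$ equals $\Xi R_0$ plus a constant.

Let $r$ be the rank of the linear map $\Xi\mapsto\Xi R_0$ on Toeplitz
matrices. Choose $\Xi_0$ for which $r$ entries of $G[U,V]$ vanish. The
condition $\Xi R_0=\Xi_0R_0$ defines an affine space of free values, of
dimension $2m+2n-1-r$. On this space $G[U,V]$ is constant and
$\Xi R_0\Psi=\Xi_0R_0\Psi$. So $\g_{12}$ is affine there, and it is injective
by Step 3. Therefore we can annihilate $2m+2n-1-r$ further entries, lying
outside $G[U,V]$. At most
\[
4mn-(2m+2n-1)=(2m-1)(2n-1)
\]
nonzero entries remain.

Finally, the inverses of TBT-matrices form a complex manifold of dimension
$(2m-1)(2n-1)$. It cannot be covered by the images under $\Phi$ of finitely
many coordinate subspaces of smaller dimension.
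\end{proof}

The positions of the zeros in (iii) may depend on $T$.

\paragraph{3.} The line-by-line argument of Step 1 also works in the
normalisation of \cite{RS}. We recall Theorem 3.1 of that paper (where
$m,n,p\ge2$), using the variables $x_k=(\lambda_k-\I/2)^{-1}$. To an
invertible block TBT-matrix it assigns constant matrices $\mathcal G_{12}$,
$\mathcal G_{21}$ and matrix functions $\wh u$, $\theta$ such that
\begin{equation}\label{M11}
\mathcal G\,\wh u=\begin{bmatrix}\mathcal E_2\\ \mathcal E_1\end{bmatrix}\theta,
\qquad
\mathcal G=\begin{bmatrix}\mathcal N_2-x_2^{-1}I&\mathcal G_{12}\\
\mathcal G_{21}&\mathcal N_1-x_1^{-1}I\end{bmatrix}.
\end{equation}
Here $\mathcal N_1=I_2\otimes D\otimes I_p$, where the $n\times n$ matrix $D$
has the entries $\I$ below the diagonal and zeros elsewhere, and
$\mathcal E_1=\col\,[\,0\ \ \mathbf 1_n\otimes I_p\,]$, where $\mathbf 1_n$ is
a column of ones. The matrices $\mathcal N_2$, $\mathcal E_2$ are defined in
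the same way with $m$ in place of $n$. By their definitions in \cite{RS}, the
entries of $\wh u$ and $\theta$ are, up to summands independent of $T$, linear
combinations of the monomials
\begin{equation}\label{M12}
x_1^ix_2^j\qquad(1\le i\le n,\quad 1\le j\le m).
\end{equation}

\begin{Pn}\label{PnRS}
For every invertible block TBT-matrix, the pencil $\mathcal G$ determines
$\theta$ and $\wh u$ uniquely.
\end{Pn}

\begin{proof}
Let two matrices have the same pencil. The differences
$w=\col\,[\,w_1\ \ w_2\,]$ of the functions $\wh u$ and $\vartheta$ of the
functions $\theta$ satisfy \eqref{M11} and contain only the monomials
\eqref{M12}. Suppose that they are not both zero. Let $x_2^j$ be the lowest
power of $x_2$ occurring in $w$ or $\vartheta$, and mark the coefficients of
this power by a circle.

The coefficient of $x_2^{j-1}$ in the first block row of \eqref{M11} gives
$w_1^\circ=0$. The coefficient of $x_2^j$ in the second block row then gives
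\[
w_2^\circ=-\sum_{k=0}^{n-1}x_1^{k+1}\mathcal N_1^k\mathcal E_1\vartheta^\circ.
\]
The matrix $\mathcal N_1^{n-1}\mathcal E_1$ has full column rank, since
$D^{n-1}\mathbf 1_n\ne0$. If $\vartheta^\circ\ne0$, then its degree in $x_1$
is at least $1$, and the degree of $w_2^\circ$ exceeds $n$. This is excluded
by \eqref{M12}. So $\vartheta^\circ=0$ and $w^\circ=0$, contrary to the choice
of $j$.
\end{proof}

\section{The multiscale structure of the matrix $T^{-1}$}\label{Str}

\paragraph{1.} We return to arbitrary $d$, $p$ and $\Lm$, and fix any
extension (for instance, by zeros). Let $Q=\prod_{i=1}^d[0,q_i-1]$ be a box.
We call the points $z\in\prod_iq_i\BZ$ \emph{nodes} and the sets $z+Q$
\emph{cells}. Each $a\in\BZ^d$ is uniquely written as $a=z(a)+s(a)$ with a
node $z(a)$ and $s(a)\in Q$. The \emph{boundary layer} of $Q$ is the finite
set
\begin{equation}\label{S1}
B(Q)=\{a\in\BZ^d:\ \chi\text{ is not constant on }a-Q\}.
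\end{equation}
Shifting the columns and the rows of $G$ which belong to the nodes, we form
four matrices:
\begin{align}\label{S2}
X(a,b)&=G\big(a-s(b),z(b)\big),&
E(a,b)&=\big(\chi(a-s(b))-\chi(a)\big)X(a,b),\\
\label{S3}
Y(a,b)&=G\big(z(a),b-s(a)\big),&
F(a,b)&=\big(\chi(b-s(a))-\chi(b)\big)Y(a,b).
\end{align}

Now take boxes $Q_1\supseteq\dots\supseteq Q_J=\{0\}$, and put $B_0=\Lm$ and
$B_j=B(Q_j)$. With $Q=Q_j$ in \eqref{S2} and \eqref{S3}, set
\begin{equation}\label{S4}
\begin{aligned}
X_j&=X[B_{j-1},B_{j-1}],&\qquad E_j&=E[B_j,B_{j-1}],\\
Y_j&=Y[B_{j-1},B_j],&\qquad F_j&=F[B_{j-1},B_j].
\end{aligned}
\end{equation}
The layer $B_J$ is empty, so that $Y_JE_J=0$. Let $Z_j$ be the set of nodes of
$Q_j$ whose cells meet $B_{j-1}\cup B_j$. The \emph{generators} of $T^{-1}$
are the blocks
\begin{equation}\label{S5}
G(w+r,z),\quad G(z,w+r)\qquad(z,w\in Z_j,\ \ r\in Q_j-Q_j,\ \ 1\le j\le J).
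\end{equation}
There are at most $2^{d+1}\nu$ of them, where
\begin{equation}\label{S6}
\nu:=\sum_{j=1}^Jk_j^2|Q_j|,\qquad k_j:=|Z_j|.
\end{equation}

\begin{Tm}\label{TmMain}
Let the matrix $T$ of the form \eqref{I1} be invertible. Then
\begin{equation}\label{S7}
T^{-1}=I-\sum_{j=1}^JF_1\cdots F_{j-1}\,(X_j+Y_jE_j)\,E_{j-1}\cdots E_1.
\end{equation}
Each block of the matrices \eqref{S4} is zero or, up to sign, a generator.
After the generators have been converted by discrete Fourier transforms into
$O(p^2\nu)$ stored numbers, the product of $T^{-1}$ with any column or row
vector takes
\begin{equation}\label{S8}
O\Big(p^2\nu+p\sum_{j=1}^Jk_j|Q_j|\log(2|Q_j|)\Big)
\end{equation}
operations.
\end{Tm}

\begin{proof}
Step 1. Fix a box $Q$. In \eqref{M3}, replace $b$ by $z(b)$ and $s$ by $s(b)$,
and replace the summation index $c$ by $c-s(b)$. We get
\[
G(a,b)-X(a,b)=\sum_cG(a,c)E(c,b).
\]
Next, in \eqref{M3} replace $a$ by $z(a)$ and $s$ by $-s(a)$. We get
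\[
Y(a,b)-G(a,b)=-\sum_cF(a,c)G(c,b).
\]
If $c\notin B(Q)$, then $\chi(c-s)=\chi(c)$ for all $s\in Q$, and so
$E(c,b)=F(a,c)=0$. Thus both sums run over $B(Q)$ only.

Write $G_j=G[B_j,B_j]$. For $Q=Q_j$ the two equalities give
\[
G_{j-1}=X_j+G[B_{j-1},B_j]\,E_j,\qquad G[B_{j-1},B_j]=Y_j+F_jG_j.
\]
Hence
\begin{equation}\label{S9}
G_{j-1}=X_j+Y_jE_j+F_jG_jE_j\qquad(1\le j\le J).
\end{equation}
Since $G_0=I-T^{-1}$ and $B_J$ is empty, iteration of \eqref{S9} proves
\eqref{S7}.

Step 2. Let $Q=Q_j$, and restrict $X,Y,E,F$ and $P$ to the set $Z_j+Q_j$,
which contains $B_{j-1}\cup B_j$. For $a=w+s'$ and $b=z+s$, where $w,z\in Z_j$
and $s,s'\in Q_j$, we have
\[
X(a,b)=G(w+s'-s,z),\qquad Y(a,b)=G(w,z+s-s').
\]
These blocks are generators, and the second statement follows. Furthermore,
$E=\wt X-PX$ and $F=\wt Y-YP$, where
\[
\wt X(a,b)=\chi(w+s'-s)X(a,b),\qquad \wt Y(a,b)=\chi(z+s-s')Y(a,b).
\]
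Each of $X,\wt X,Y,\wt Y$ depends on $s'$ and $s$ only through $s'-s$. It is
therefore a multilevel Toeplitz matrix on $Q_j$ with blocks of order $pk_j$.
By Lemma \ref{LaFFT}, each matrix in \eqref{S4} is stored in
$O(p^2k_j^2|Q_j|)$ numbers and is multiplied by a column or a row in
\[
O\big(p^2k_j^2|Q_j|+pk_j|Q_j|\log(2|Q_j|)\big)
\]
operations.

Step 3. Given a column $f=f_0$, compute $f_j=E_jf_{j-1}$ for $j=1,\dots,J$.
Then, starting with the empty vector $y_J$, compute
\[
y_{j-1}=X_jf_{j-1}+Y_jf_j+F_jy_j\qquad(j=J,\dots,1).
\]
By \eqref{S7}, $T^{-1}f=f-y_0$. Each matrix in \eqref{S4} is used once, which
gives \eqref{S8}. For a row we use the transpose of \eqref{S7} in the same
way.
\end{proof}

\paragraph{2.} It remains to choose the boxes. In an $n\times n$ square, a
boundary layer of width $q$ meets $O(n/q)$ cells of size $q\times q$. So every
scale contributes $O(n^2)$ to $\nu$. The next theorem carries out this count
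in general.

\begin{Tm}\label{TmCost}
Let $T$ be invertible and $N\ge2$. The boxes $Q_j$ may be chosen,
independently of the entries of $T$, so that the following holds.

{\rm(i)} If $T$ is a TBT-matrix and $m\le n$, then formula \eqref{S7} has
$O(N\log2m)$ generators and gives $T^{-1}f$ in $O(N\log N)$ operations.

{\rm(ii)} More generally, let $\Lm=\prod_{i=1}^d[1,n_i]$, where $d\ge2$ and
$n_1\ge\dots\ge n_d$. Then $T^{-1}f$ takes $O(p^2\nu+pN\log N)$ operations,
and
\begin{equation}\label{S10}
\nu=O\big(N\,n_3\cdots n_d\,\log(2n_2/n_3)\big).
\end{equation}
For $d=2$, both $n_3$ and $n_3\cdots n_d$ are read as $1$.

{\rm(iii)} Let $\Lm=\Omega\cap\BZ^2$, where $\Omega$ is a plane region bounded
by a Jordan curve of length $\ell\ge2$. Then $\nu=O(\ell^2\log\ell)$, and
$T^{-1}f$ takes $O(p^2\ell^2\log\ell)$ operations.
\end{Tm}

\begin{proof}
Statement (i) is a particular case of (ii). To prove (ii), put
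$h_i=\lceil\log n_i\rceil$ and $J=h_1$. For $0\le j\le J$ set
\begin{equation}\label{S11}
\mu_{ji}=2^{\min(j,h_i)},\quad \mu_j=\prod_{i=1}^d\mu_{ji},\quad
q_{ji}=\frac{2^{h_i}}{\mu_{ji}},\quad Q_j=\prod_{i=1}^d[0,q_{ji}-1].
\end{equation}
Then $|Q_j|\le2^dN/\mu_j$, and $k_j=O(2^{-j}\mu_j)$ by Lemma \ref{LaCells}.
Hence $k_j|Q_j|=O(2^{-j}N)$, and the sum in \eqref{S8} is $O(N\log N)$. We
also have $k_j^2|Q_j|=O(4^{-j}\mu_jN)$, where
\[
4^{-j}\mu_j\le2^{h_3+\dots+h_d}\min(1,2^{h_2-j})\min(1,2^{j-h_3})
\]
(with $h_3=0$ for $d=2$). The sum over $j$ of the right-hand sides is at most
$2^{h_3+\dots+h_d}(h_2-h_3+3)$. This proves \eqref{S10}.

In case (iii), take $J=\lceil\log\ell\rceil$ and $Q_j=[0,2^{J-j}-1]^2$. The
diameter of $\Omega$ is at most $\ell$, so $k_1=O(1)$. Let $j\ge2$; then
$B_j\subset B_{j-1}$. For $a\in B_{j-1}$, the box $a-Q_{j-1}$ has points both
in and outside $\Omega$. Thus $a$ lies within distance $O(2^{J-j})$ of the
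curve. Cut the curve into $2^j$ arcs of length at most $2^{J-j}$. Each arc
accounts for $O(1)$ cells, and so $k_j=O(2^j)$. Therefore
$k_j^2|Q_j|=O(\ell^2)$ and $k_j|Q_j|=O(2^{-j}\ell^2)$. It remains to use
\eqref{S6} and \eqref{S8}.
\end{proof}

\begin{Rk}
For $p=1$, statement {\rm(iii)} gives the cost $O(N\log N)$ for large discs
and for dilations of a fixed polygon. For a cube in dimension $d\ge3$,
statement {\rm(ii)} gives $O(N^{2-2/d})$; we do not know whether a near-linear
bound holds there. Nor do we know whether $O(N)$ stored numbers, as in
Theorem~\ref{TmMin}, suffice for the running time in {\rm(i)}.
\end{Rk}

\section{Construction of the generators}\label{Gen}

By \eqref{M1}, a scalar column or row of $G$ is found from one linear system
with $T$ or $T^\tau$. Hence $2p\sum_jk_j$ systems give all the generators
exactly. For a TBT-matrix with $m\le n$, Lemma \ref{LaCells} yields
$k_j=O(m)$, so there are $O(m\log N)$ systems. To solve them quickly we use
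formula \eqref{S7} for a nearby matrix as a preconditioner. Continuation
schemes of this kind are well known for structured matrices (see
\cite[Ch.~6]{Pan}).

\begin{Tm}\label{TmGen}
Let $T$ be a TBT-matrix with $m\le n$ and $N\ge2$. Let $\|T\|\le1$ and
$\|T^{-1}\|\le\kappa$ for a given $\kappa\ge2$, and let $0<\ve\le1/20$. Then
\[
O\big(m^2n\log^5(N\kappa/\ve)\big)
\]
operations suffice to construct a matrix $\wt R$ with
$\|\wt R-T^{-1}\|\le\ve$, which is represented by $O(N\log2m)$ numbers and is
applied to a vector in $O(N\log N)$ operations.
\end{Tm}

\begin{proof}
Step 1. Write $\mathcal L=\log(N\kappa/\ve)$. After a permutation of indices,
the Hermitian matrix
$H=\left[\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right]$ is a block
TBT-matrix with $p=2$, and $T^{-1}$ is a submatrix of $H^{-1}$. Put
$L=\lceil\log\kappa\rceil+4$ and
\[
T_l=H+\I\sigma_lI,\qquad \sigma_l=2^{2-l}\quad(0\le l<L),\qquad\sigma_L=0.
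\]
These matrices commute, $\|T_l\|\le5$ and $\|T_l^{-1}\|\le\kappa$. For $l<L$
we also have $\|T_l^{-1}\|\le1/\sigma_l$. Since $\sigma_{L-1}\le1/(2\kappa)$,
it follows that
\begin{equation}\label{G1}
\|I-T_l^{-1}T_{l+1}\|\le1/2\qquad(0\le l<L).
\end{equation}
For each $T_l$ we use the extension by zeros and the boxes \eqref{S11}. The
matrix $H$ is defined by fewer than $4N$ blocks, each of norm at most $1$.
Hence the matrices \eqref{M1} for $T_l$ satisfy $\|K\|\le9N$ and
$\|G\|\le90N^2\kappa$.

Step 2. Suppose that the scalar entries of the generators of $T_l^{-1}$ are
known with errors at most $\delta\le1$. Let $M_l$ be the right-hand side of
\eqref{S7} formed with these approximate values. It is stored and applied at
the same cost as the exact expression.

The matrices \eqref{S4} have $O(N)$ rows and columns. So, for some
$\beta=O(N^3\kappa)$ with $\beta\ge1$, both they and their approximations have
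norms at most $\beta$, and the differences have norms at most $\beta\delta$.
The sum in \eqref{S7} expands into at most $2J$ products of at most $2J$
factors. Therefore,
\[
\|M_l-T_l^{-1}\|\le4J^2\beta^{2J}\delta.
\]
We choose $\delta$ so that this bound equals $\ve$. As $J=O(\log N)$, we have
$\log(1/\delta)=O(\mathcal L^2)$.

Step 3. We construct $M_0,\dots,M_L$ successively. Assume that we have a
matrix $M$, applicable to columns and rows in $O(N\log N)$ operations, such
that
\begin{equation}\label{G2}
\|I-MT_l\|\le3/4,\qquad\|I-T_lM\|\le3/4.
\end{equation}
For $l=0$ one may take $M=(4\I)^{-1}I$.

Let $e$ be a coordinate vector. Then $Ge=Ke-Kx$, where $x$ is supported on
$\Lm$ and solves $T_lx=f$, and $f$ is the restriction of $Ke$ to $\Lm$. Start
from $x=0$ and repeat $x\leftarrow x+M(f-T_lx)$. By \eqref{G2}, after $k$
iterations the error in $Ge$ is at most $81N^2\kappa(3/4)^k$. So
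$O(\mathcal L^2)$ iterations give accuracy $\delta$. Each iteration takes
$O(N\log N)$ operations by Lemma \ref{LaFFT}. The same holds for the final
multiplication by $K$, which is needed only on a box with $O(N)$ points. Rows
of $G$ are computed likewise, using the second inequality in \eqref{G2}.

We need $O(m\log N)$ columns and rows. Thus $M_l$, including the Fourier
transforms of its generators, is obtained in $O(mN\mathcal L^4)$ operations.
By \eqref{G1} and the inequality $1/2+5\ve\le3/4$, the matrix $M=M_l$
satisfies \eqref{G2} with $l+1$ in place of $l$.

There are $L+1=O(\mathcal L)$ stages. We take for $\wt R$ the submatrix of
$M_L$ which corresponds to $T^{-1}$.
\end{proof}

\appendix
\section{Auxiliary results}

The first lemma is the standard circulant embedding. We record it because the
two terms of its cost must be kept apart.

\begin{La}\label{LaFFT}
Let $Q=\prod_i[0,q_i-1]$, and let $C=\{c_{s'-s}\}_{s',s\in Q}$ have
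$k\times k$ blocks. In $O(k^2|Q|\log(2|Q|))$ operations one can prepare
$O(k^2|Q|)$ numbers, after which the product of $C$ with a column or a row
takes $O(k^2|Q|+k|Q|\log(2|Q|))$ operations.
\end{La}

\begin{proof}
Choose powers of two $r_i$ with $2q_i\le r_i<4q_i$. Then $C$ is a submatrix of
a block convolution on the group $\prod_i\BZ/r_i\BZ$, which has $O(|Q|)$
elements. We store the Fourier transform of its kernel, computed by $k^2$ fast
Fourier transforms. A product with a vector requires $k$ direct transforms,
one multiplication by a $k\times k$ matrix at each frequency, and $k$ inverse
transforms.
\end{proof}

\begin{La}\label{LaCells}
Let $\Lm=\prod_i[1,n_i]$, and let $Q_j$ be given by \eqref{S11}. Then
$k_j=O(2^{-j}\mu_j)$ for $1\le j\le J$.
\end{La}

\begin{proof}
The cell of $Q_j$ which contains $a$ is determined by the indices
$\lfloor a_i/q_{ji}\rfloor$. Let $a\in B_{j-1}\cup B_j$. Then $a-Q_{j-1}$
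meets $\Lm$, and so
\[
1\le a_i\le n_i+q_{j-1,i}-1<(\mu_{ji}+2)q_{ji}.
\]
Hence the $i$th index takes at most $3\mu_{ji}$ values. This settles the case
$j=1$.

For $j\ge2$ we have $B_j\subset B_{j-1}$, and the box $a-Q_{j-1}$ meets $\Lm$
without being contained in it. So, for some $i$ and $q=q_{j-1,i}$, the
interval $[a_i-q+1,a_i]$ meets both $[1,n_i]$ and its complement. In
particular $q\ge2$, which means that $\mu_{ji}=2^j$ and $q=2q_{ji}$. Moreover,
\[
a_i\in[1,q-1]\cup[n_i+1,n_i+q-1],
\]
and the $i$th index takes at most five values. Summing over the possible $i$,
we obtain $k_j\le5d\,3^{d-1}2^{-j}\mu_j$.
\end{proof}

\end{document}
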